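# Placing the Dark Exciton Spin Eigenstates Anywhere on the Bloch Sphere with Exponentially Small Dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a periodically modulated magnetic field in the Faraday configuration can give the quantum dot dark exciton any pair of spin eigenstates and any precession angle per period. The evolution over one period can be made accurate to within $\varepsilon$ for all frozen nuclear fields in any prescribed range, using a period of order $\ln(1/\varepsilon)$. We prove that no waveform improves on this scaling. We also give closed-form sequences of order $\ln^2(1/\varepsilon)$ pulses which cancel nuclear and exchange fluctuations together.

---

A spin qubit is useful only if it can be steered without being exposed to its environment. These demands conflict when the control field and the noise couple to the same operator. The dark exciton (DE) in a semiconductor quantum dot is an example. This electron-hole pair with parallel spins lives for about a microsecond and stays coherent for at least 100 ns. It can be written and rotated by short optical pulses [1,2], and it has been used to generate photonic cluster states [3]. Its spin is depolarized by the nuclei, from which the electron-hole exchange interaction partly protects it [4].

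Gantz *et al.* [5] showed that a static magnetic field in the Faraday configuration turns the DE eigenstates along one meridian of the Bloch sphere. Their measured polarization decay time did not change with the field. That time, about 8 ns, was set by the probe laser, so the effect of the control on nuclear dephasing remained open.

Time-dependent fields offer more freedom. Dynamical sweet spots remove the first-order noise sensitivity of a level splitting [6]. Protecting the eigenstates as well amounts to making an entire rotation insensitive to an unknown detuning, with a drive of bounded amplitude. This is possible in principle to any accuracy [7–9], and the question is how long it takes. For amplitude errors alone, sequences of linear length in the order of compensation are known [10]. Detuning is harder, because reversing the drive does not undo it. For detuning, linear length has been reached for rotations about the noise axis [11,12], and quadratic length for NOT gates [13]. Shifting the time origin of the former sequences tilts their eigenstates, but these then generally move at first order in the noise. For general rotations, numerical optimization suggests that the error falls roughly exponentially with duration [14,15]. Recent universal $\pi/2$ sequences reach fifth order, for the transition probability only [16]. We know of no proof of exponential convergence for general rotations.

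In this work we give such a proof, together with a matching lower bound. We also extend the quadratic length of Ref. [13] from NOT gates to all rotations. All the results are analytical.

In the basis $\{|{+2}\rangle,|{-2}\rangle\}$ the DE Hamiltonian is

$$
H=\frac{\hbar}{2}\left[\omega\,\sigma_x+\big(\beta(t)+\xi\big)\sigma_z\right].\tag{1}
$$

Here $\hbar\omega$ is the exchange splitting, which is 1.7 μeV in Ref. [5] and cannot be switched off. The Zeeman splitting $\hbar\beta(t)$ is the only control. Eq. (1) is the DE Hamiltonian of Ref. [5] with the longitudinal Overhauser shift $\hbar\xi$ added. We take $\xi$ to be unknown and constant in each run. We omit transverse nuclear fields, which flip a single carrier and are suppressed by the dark-bright splitting.

We use the rotations

$$
Z(\varphi)=e^{-i\varphi\sigma_z/2},\qquad X(\vartheta)=e^{-i\vartheta\sigma_x/2},\qquad R_\varphi(\vartheta)=Z(\varphi)X(\vartheta)Z(-\varphi),
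$$

and write $U_0(t)$ for free precession at $\beta=0$. A short field pulse produces a *kick* $Z(\varphi)$, as does a detuned circularly polarized optical pulse [2]. Our controls contain finitely many kicks. Each can therefore be replaced by a rectangular field pulse at arbitrarily small cost in error and time. Errors are measured in operator norm, ignoring the overall sign of a propagator.

For a static field, with $\tan\theta_B=\beta/\omega$, the precession frequency is

$$
\sqrt{\omega^2+(\beta+\xi)^2}=\frac{\omega}{\cos\theta_B}+\xi\sin\theta_B+\frac{\xi^2\cos^3\theta_B}{2\omega}+\dots\tag{2}
$$

As in other qubits biased away from an anticrossing [17], any tilt of the eigenstates brings first-order dephasing. For an illustrative spread $\hbar\sigma_\xi=0.1$ μeV, the dephasing time falls from $\omega/\sigma_\xi^2\approx110$ ns at zero field to $2/\sigma_\xi\approx13$ ns at $\theta_B=45^\circ$. A probe-limited decay of 8 ns would hide most of this loss.

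When $\beta(t)$ has period $T$, the relevant eigenstates are those of the one-period propagator $U(\xi)$. We want it to equal

$$
V=e^{-i\Phi\,\mathbf n\cdot\boldsymbol\sigma/2},
$$

where the eigenstate axis $\mathbf n$ and the precession angle $\Phi$ are chosen freely. Our main result is the following.

*For every $W>0$ there is a constant $C$, depending only on $W/\omega$, such that for every $V$ and every $0<\varepsilon<1/2$ some control achieves*

$$
\max_{|\xi|\le W}\|U(\xi)-V\|\le\varepsilon\qquad\text{with}\qquad\omega T\le C\ln\frac1\varepsilon.\tag{3}
$$

*Conversely, if $V$ is fixed and is not a rotation about $z$, every control of this accuracy has*

$$
\omega T\ge\left(\frac{8W}{\pi\omega}-o(1)\right)\ln\frac1\varepsilon\qquad(\varepsilon\to0).\tag{4}
$$

The range $W$ need not be small compared with $\omega$.

Eq. (3) has a direct consequence for the degree of circular polarization $D=\langle\sigma_z\rangle$. Suppose the DE is heralded in $|{+2}\rangle$ and probed $m$ periods later. Let $n_z=\sin\theta$, and let $p_W$ be the probability that $|\xi|>W$. Since $\|U^m-V^m\|\le m\varepsilon$ inside the range,

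$$
\left|D(mT)-\sin^2\theta-\cos^2\theta\cos m\Phi\right|\le2m\varepsilon+2p_W.\tag{5}
$$

The $\cos^2\theta$ visibility law of Ref. [5] thus holds for an arbitrary axis. It persists for times of order $Te^{\omega T/C}$, apart from a contribution $2p_W$ which does not grow with time.

We prove Eq. (3) by building rotations about $z$ whose angle is any prescribed analytic function of $\xi$. These then remove the $\xi$ dependence of the free precession. During this proof we set $\omega=1$, choose a small time step $h$, and write $L=\ln(1/h)$. Constants implied by $O(\cdot)$ are independent of $h$.

The elementary operation is a *step* $Z(h\xi/2)R_\varphi(\varrho)Z(h\xi/2)$ with $0\le\varrho\le h$. Writing $\varrho=h\cos\mu$, we realize it in time $h$ by

$$
Z(\varphi+\mu)\,U_0(h/2)\,Z(-2\mu)\,U_0(h/2)\,Z(\mu-\varphi).\tag{6}
$$

The two operators agree to first order in $h$, so they differ by $O(h^2)$ for bounded $\xi$. A sequence of steps lasting $O(L)$ is therefore realized with error $O(hL)$.

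Consider $2n+1$ steps with angles $\varrho_k$, $k=-n,\dots,n$, and total duration $\tau=(2n+1)h$. Moving the $z$ rotations to the ends gives the propagator $Z(\xi\tau/2)\,M\,Z(\xi\tau/2)$, with

$$
M=M_n\cdots M_{-n}=\begin{pmatrix}a&-\bar b\\ b&\bar a\end{pmatrix},\qquad
M_k=c_k\begin{pmatrix}1&-\bar f_kz^{-k}\\ f_kz^k&1\end{pmatrix}.\tag{7}
$$

Here $z=e^{-ih\xi}$, $|f_k|=\tan(\varrho_k/2)$ and $c_k=\cos(\varrho_k/2)$. The polynomial $b$ contains the powers $z^{-n},\dots,z^n$. The polynomial $a$ contains $z^{-2n},\dots,z^0$, and its constant term is $a_0=\prod_kc_k$.

The Shinnar–Le Roux algorithm reverses this correspondence [18,19]. Given any such $b$ with $|b|<1$ on the unit circle, the Fejér–Riesz theorem provides an $a$ with $|a|^2=1-|b|^2$, $a_0>0$, and no zeros in $|z|\ge1$. Set $f_n=b_n/a_0$, where $b_n$ is the top coefficient of $b$. Multiplying $M$ on the left by $M_n^{-1}$ removes the highest power of $b$. It also removes the lowest power of $a$, because $|a|^2+|b|^2=1$. Repeating this determines all the $f_k$.

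The algorithm does not by itself respect the limit $\varrho_k\le h$, so we need a bound on $f_k$. Split $M=M_+M_-$, with $M_+=M_n\cdots M_k$. The lower left entry of $M_+^{-1}M=M_-$ gives

$$
a_+\frac ba=b_++\frac{b_-}{a}.
$$

The last term contains only powers below $z^k$, since $1/a$ contains no positive powers. The coefficient of $z^k$ in $b_+$ is $f_k\prod_{j\ge k}c_j$. On the unit circle $|a_+|\le1$. Moreover $\prod_{j\ge k}c_j\ge a_0\ge\min|a|$, by the maximum principle for $1/a$. Comparing coefficients of $z^k$ gives

$$
|f_k|\le\frac{\langle|b|\rangle}{\min|a|^2},\tag{8}
$$

where the average and the minimum are taken over the circle $|\xi|\le\pi/h$. This bound does not involve the phase of $b$. We may therefore give that phase an arbitrary dependence on $\xi$ without exceeding the available exchange coupling.

Next we need a sequence of duration $O(L)$ that inverts the spin for all $|\xi|\le3W$. We start from the sweep $\beta=\tan x$, with $x=\pi t/\tau\in(-\pi/2,\pi/2)$. Tangent sweeps are a known means of inversion [20], and we derive the estimate needed at nonzero $\xi$. In the frame rotating with $\int_0^t\beta\,dt'$ the Hamiltonian is bounded. Let $P$ be the propagator in that frame.

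In the original frame the Schrödinger equation is $\pi$-periodic in $x$, with simple poles at $x=\pm\pi/2$. The exponents there are $\pm i\lambda$, where $\lambda=\tau/2\pi$, and they do not differ by an integer. Hence there is a matrix function $\Gamma$, analytic near zero with $\Gamma(0)=1$, and a fundamental solution $\Psi$ which near the two ends equals

$$
\Gamma(x+\tfrac\pi2)\,(x+\tfrac\pi2)^{i\lambda\sigma_z}\qquad\text{and}\qquad\Gamma(x-\tfrac\pi2)\,(\tfrac\pi2-x)^{i\lambda\sigma_z}P.
$$

Passing above the second pole replaces $\pi/2-x$ by $e^{-i\pi}(x-\pi/2)$. In the upper half plane, therefore, $\Psi(x+\pi)=\Psi(x)e^{\tau\sigma_z/2}P$. The trace of $\Psi(x+\pi)\Psi(x)^{-1}$ is independent of $x$. We evaluate it at $\operatorname{Im}x\to\infty$, where $\tan x\to i$, and obtain

$$
e^{\tau/2}P_{11}+e^{-\tau/2}\bar P_{11}=2\cos\left[\frac\tau2\sqrt{1+(\xi+i)^2}\right].\tag{9}
$$

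The imaginary part $v$ of the square root obeys $(1-v^2)(v^2+\xi^2)=v^2$, so $|v|<1$. Eq. (9) gives $|P_{11}|\le\cosh(v\tau/2)/\sinh(\tau/2)$. A duration $\tau=O(L)$ therefore makes $|P_{11}|\le h$ throughout $|\xi|\le3W$.

We turn the sweep into an odd number of steps by freezing the direction of the rotating transverse field during each step. In the $j$th step from the nearer end, this direction changes by $O(\tau/j)$, which causes an error $O(h\tau/j)$. The two end steps contribute $O(h)$, and separating out the $z$ rotations contributes $O(h\tau)$. The total is $O(hL^2)$. From now on $P$ denotes this finite sequence, in which the divergent field no longer appears. For $|\xi|\le3W$ it satisfies

$$
P=R_\chi(\pi)+O(hL^2),\qquad|P_{21}|^2=1-O(h^2L^4),\tag{10}
$$

where $e^{i\chi(\xi)}=iP_{21}/|P_{21}|$.

Now let $\varphi(\xi)$ be any fixed real function, analytic on $[-3W,3W]$. Call a polynomial in $z$ and $1/z$ *short* if its degree is $O(L/h)$. By Eq. (7), $P_{21}$ is short. We need two more short polynomials.

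The first approximates $e^{i\varphi}$. Choose $h$ to divide $1/(3W)$, so that $\sin(\xi/3W)$ is a polynomial in $z$ and $1/z$. On the interval, $e^{i\varphi}$ is an analytic function of this sine. By Bernstein's theorem, polynomial approximations to an analytic function on a closed interval converge geometrically with the degree [21]. This gives a short $p$ with $|p-e^{i\varphi}|\le h^2$ for $|\xi|\le3W$. A polynomial bounded on an interval grows at most exponentially in its degree on a larger fixed interval. Hence $|p|\le h^{-A}$ on the whole circle, for some constant $A\ge0$.

The second is a window $w$, with

$$
0\le w\le1,\qquad w\ge1-h^2\ \text{ for }|\xi|\le W,\qquad w\le h^{A+2}\ \text{ for }3W\le|\xi|\le\pi/h.\tag{11}
$$

We obtain it by convolving the indicator of $[-2W,2W]$ with the kernel $[\sin(\ell h\xi/2)/(\ell\sin(h\xi/2))]^{2j}$, normalized to unit weight, where $\ell=\lceil2\pi/hW\rceil$. Before normalization the kernel is at most $4^{-j}$ for $W\le|\xi|\le\pi/h$. Its average is at least $1/(2j\ell)$, since it is nonnegative, equals one at $\xi=0$, and has fewer than $2j\ell$ Fourier coefficients. The normalized weight outside $[-W,W]$ is thus at most $2j\ell\,4^{-j}$, and $j=O(L)$ suffices.

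Fix an integer $K$ such that $\vartheta=\pi/(2K)\le\min\{1,1/(2W)\}$, and set $s=\sin(\vartheta/2)$. We apply the Shinnar–Le Roux algorithm to the short polynomials

$$
b=-is\,w\,p,\qquad\tilde b=-is\,w\,\bar p\,(iP_{21})^2,\tag{12}
$$

and call the resulting sequences $S_\varphi$ and $\tilde S_\varphi$. Taking $p=1$ defines $S_0$ and $\tilde S_0$. We use the same $w$ and the same $n=O(L/h)$ for all four.

By Eqs. (10) and (11), each of the four polynomials has modulus $sw+O(h^{3/2})$ on the entire circle. For small $h$ it follows that $|a|^2\ge3/4$ and $\langle|b|\rangle\le3sWh/\pi+O(h^{3/2})$. Eq. (8) then gives $|f_k|\le2sWh$, so that $\varrho_k\le2\vartheta Wh\le h$. All the steps are allowed.

The four sequences also have nearly the same $a$. Since $\ln a$ contains only nonpositive powers and has a real constant term, Parseval's identity gives, for any two of them,

$$
\langle|a-a'|^2\rangle\le\langle|\ln a-\ln a'|^2\rangle\le2\big\langle(\ln|a|-\ln|a'|)^2\big\rangle=O(h^3).
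$$

The first inequality uses $|a|,|a'|\le1$. The difference $a-a'$ has at most $2n+1$ coefficients, so the Cauchy–Schwarz inequality yields $\max|a-a'|=O(h\sqrt L)$. Consequently, for $|\xi|\le W$ and up to errors $O(hL^2)$,

$$
S_\varphi=E\,R_\varphi(\vartheta)\,E,\qquad\tilde S_\varphi=E\,R_{2\chi-\varphi}(\vartheta)\,E,\tag{13}
$$

with one diagonal matrix $E(\xi)$ common to all four sequences. It contains the Overhauser precession and the phase of $a$.

Neither $E$ nor $\chi$ is under our control, but both cancel. The cancellation is of the kind used in adiabatic plane rotations and double echoes in magnetic resonance [22,23]. An exact inversion $P=R_\chi(\pi)$ satisfies $EPE=P$, $P^2=-1$ and $PR_{2\chi-\varphi}(\vartheta)=R_\varphi(\vartheta)P$. Therefore

$$
S_\varphi P\tilde S_\varphi P=-E\,R_\varphi(2\vartheta)\,E^{-1}+O(hL^2).
$$

The $K$th power of this operator is $\pm ER_\varphi(\pi)E^{-1}$ to the same accuracy. The product $R_\varphi(\pi)R_0(\pi)=-Z(2\varphi)$ commutes with $E$, and so

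$$
\big(S_\varphi P\tilde S_\varphi P\big)^K\big(S_0P\tilde S_0P\big)^K=-Z\big(2\varphi(\xi)\big)+O(hL^2)\tag{14}
$$

for $|\xi|\le W$. This is the required $z$ rotation with a prescribed dependence on the nuclear field. It takes a time $O(L)$.

It remains to assemble $V$. For $t=1/(1+3W)$ and $\Omega=\sqrt{1+\xi^2}$, the free precession is

$$
U_0(t)=Z(\alpha)X(\vartheta_0)Z(\alpha),\qquad\sin\frac{\vartheta_0}2=\frac{\sin(\Omega t/2)}{\Omega}.
$$

On $[-3W,3W]$ the functions $\alpha$ and $\vartheta_0$ are analytic, and $\sin\vartheta_0>0$. Eq. (14) thus lets us convert $U_0(t)$ into $R_{\pm\mu}(\vartheta_0)$ for any analytic $\mu(\xi)$.

The lower left entry of $R_\mu(\vartheta_0)R_{-\mu}(\vartheta_0)$ is $-i\sin\vartheta_0\cos\mu$. Fix an integer $K'$ with $\sin(\pi/2K')<\min\sin\vartheta_0$. For any constant $\gamma\in[0,\pi/K']$, choose

$$
\cos\mu(\xi)=\frac{\sin(\gamma/2)}{\sin\vartheta_0(\xi)}.
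$$

The product then equals $Z(\alpha')X(\gamma)Z(\alpha')$ with analytic $\alpha'$. Two more uses of Eq. (14) leave the constant rotation $X(\gamma)$.

By Euler's decomposition, every $V$ is $X(\gamma)^{K'}$ between two kicks. We have used a bounded number of operations (14), and their phase functions are analytic uniformly in $\gamma$. The total time is $O(L)$ and the total error, including that of Eq. (6), is $O(hL^2)$. Taking $h$ to be a sufficiently small multiple of $\varepsilon^2$ proves Eq. (3).

To prove the converse, Eq. (4), we restore $\omega$ and continue the nuclear field to $\xi=iy$ with $y>\omega$. Set $\kappa=\sqrt{y^2-\omega^2}$. For any real $\beta(t)$, the spinor components and their ratio $\rho=\psi_2/\psi_1$ obey

$$
\frac{d|\rho|}{dt}\le-y|\rho|+\frac\omega2\left(1+|\rho|^2\right),\qquad\frac{d\ln|\psi_1|}{dt}\ge\frac{y-\omega|\rho|}2.\tag{15}
$$

Kicks change neither modulus. The disc $|\rho|\le(y-\kappa)/\omega$ is therefore invariant, and inside it $|\psi_1|$ grows at a rate of at least $\kappa/2$. The one-period map of the disc has a fixed point, so $U(iy)$ has an eigenvalue of modulus at least $e^{\kappa T/2}$. Since $\det U=1$, the entire function $F(\xi)=\frac12\operatorname{tr}[U(\xi)-V]$ satisfies

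$$
|F(iy)|\ge\sinh(\kappa T/2)-1\ge\tfrac14e^{\kappa T/2}\qquad\text{for }\kappa T\ge4.
$$

On the other hand, $F(\xi)e^{i\xi T/2}$ is bounded by 2 in the upper half plane and by $\varepsilon$ on $[-W,W]$. (By continuity, one choice of the sign of $V$ serves on this whole interval.) The logarithm of its modulus is at most the Poisson integral of its boundary values. Evaluating this at $iy$ and combining the two estimates gives

$$
\frac2\pi\arctan\frac Wy\;\ln\frac2\varepsilon\le\frac{(y-\kappa)T}2+\ln8.\tag{16}
$$

For real $\xi$ we have $|U_{21}|\le\omega T/2$. If $V_{21}\ne0$, the period therefore stays bounded away from zero as $\varepsilon\to0$, and $\kappa T\ge4$ holds for all large $y$. Letting $\varepsilon\to0$ and then $y\to\infty$ in Eq. (16) proves Eq. (4).

Only the trace entered Eq. (16). Hence, for $\omega T\ge1$, even the spread of the precession angle alone cannot fall faster than exponentially in $\omega T$.

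The construction above assumes that $\omega$ is known, and its number of kicks grows as a power of $1/\varepsilon$. Both restrictions can be removed at the price of a longer period. Let the actual exchange frequency be $\omega(1+\delta)$, with $\delta$ unknown and constant, and let $r=|\delta|+|\xi|/\omega$.

*There are absolute constants $C_1$ and $r_0>0$ with the following property. For every $V$ and every $N=3^k$, a closed-form sequence of at most $11N^2$ free intervals, each no longer than $\pi/\omega$ and separated by kicks, achieves*

$$
\|U(\xi,\delta)-V\|\le(C_1r)^N\qquad\text{for }r\le r_0.\tag{17}
$$

The proof uses the fact that $U_0$ and $Z$ are symmetric matrices. Playing a sequence backwards thus produces exactly its transpose, whatever the values of $\xi$ and $\delta$.

We first recall the nested nine-pulse NOT gate of Refs. [13,24], in a form suited to kicks. Let $\nu=\arccos(-1/4)$ and $A_0=U_0(\pi/\omega)$. Define $A_{k+1}$ as nine copies of $A_k$ separated by kicks of angles

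$$
0,\ \ -2\nu,\ \ \pi-2\nu,\ \ \pi-\nu,\ \ \pi-\nu,\ \ \pi-2\nu,\ \ -2\nu,\ \ 0.\tag{18}
$$

Each $A_k$ is symmetric, so its off-diagonal entries are imaginary. Its distance from $\pm i\sigma_x$ is therefore $O(|u_k|)$, where $u_k=(A_k)_{11}$.

On multiplying out the nine matrices, every term of $u_{k+1}$ contains an odd number of factors $u_k$ or $\bar u_k$. The terms with one such factor carry the alternating partial sums of the angles (18) as phases. These are $0,0,2\nu,\pi,\nu,\pi,2\nu,0,0$, and they multiply $u_k$ and $\bar u_k$ in turn. Their sum is proportional to

$$
u_k\left(2+2e^{2i\nu}+e^{i\nu}\right)+\bar u_k\left(2+2e^{i\pi}\right)=0.
$$

Hence $u_{k+1}=O(|u_k|^3)$.

We now use these gates to build a sequence $G_k$ that carries the $z$ axis onto the $x$ axis. The recursion resembles fixed-point search [25] and uses the phases of Wimperis [26]:

$$
\begin{gathered}
G_0=Z(\pi/2)\,U_0(\pi/2\omega),\qquad J_k=A_{k+1}\,G_k^{\mathsf T}\,Z(\pi)\,G_k,\\
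G_{k+1}=G_k\,Z(\nu)\,J_k\,Z(-2\nu)\,J_k.
\end{gathered}\tag{19}
$$

Let $d_k$ be the angle by which $G_k$ misses its target. We can write $G_k=G_*X(d_k)Z(q)$ for some angle $q$, where $G_*\sigma_zG_*^{-1}=\sigma_x$. Every $SU(2)$ matrix satisfies $G^{\mathsf T}=\sigma_yG^{-1}\sigma_y$. Up to signs and errors $O(|u_{k+1}|)$, we therefore have

$$
J_k=\sigma_zG_k^{-1}\sigma_xG_k=Z(-q)X(2d_k)Z(q),
$$

$$
G_{k+1}=G_*\,R_0(d_k)\,R_\nu(2d_k)\,R_{-\nu}(2d_k)\,Z(q-\nu).
$$

The off-diagonal entry of the product of the three middle rotations is odd in $d_k$. Its linear term is proportional to $1+4\cos\nu=0$. Thus $d_{k+1}=O(d_k^3+|u_k|^3)$.

The quantity $e_k=\max(d_k,|u_k|)$ consequently obeys $e_{k+1}\le C_0^2e_k^3$, with a constant $C_0$ independent of $k$. It follows that $C_0e_k\le(C_0e_0)^N$, where $e_0=O(r)$. Finally, $Z(\pi)A_k=\pm i\sigma_y+O(e_k)$, so for any angle $\gamma$,

$$
G_k\,Z(\gamma)\,\big[Z(\pi)A_k\big]\,G_k^{\mathsf T}\,\big[Z(\pi)A_k\big]=\pm X(\gamma)+O(e_k).\tag{20}
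$$

Two further kicks give $V$. The number $g_k$ of intervals in $G_k$ satisfies $g_0=1$ and $g_{k+1}=5g_k+2\cdot9^{k+1}$, so $g_k=(9^{k+1}-7\cdot5^k)/2$. Eq. (20) contains $2g_k+2\cdot9^k\le11N^2$ intervals, which proves Eq. (17). Only three kick angles in the sequence depend on $V$.

Table I compares these results with the closest earlier constructions of arbitrary accuracy.

**TABLE I.** Duration needed for the full propagator to have error $\varepsilon$.

| Rotations | Noise cancelled | $\omega T$ | Source |
|---|---|---|---|
| About $z$ | Small $\xi$ and $\delta$ | $O(\ln(1/\varepsilon))$ | Refs. [11,12] |
| NOT gates | Small $\xi$ and $\delta$ | $O(\ln^2(1/\varepsilon))$ | Ref. [13] |
| All | $\xi$ in any bounded range | $\Theta(\ln(1/\varepsilon))$ | Eqs. (3), (4) |
| All | Small $\xi$ and $\delta$ | $O(\ln^2(1/\varepsilon))$ | Eq. (17) |

Our results concern the model of Eq. (1) with ideal kicks, and we have not optimized the constants. With the 2.39 ns precession period of Ref. [5], the $N=3$ sequence lasts about 70 ns. In a real dot the gain will be limited by pulse errors, by the DE lifetime, by residual dark-bright mixing, and by the motion of the nuclear spins, which sets in at about 200 ns in Ref. [4]. Whether $\xi$ and $\delta$ can be cancelled together in logarithmic time for all rotations remains open.

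In summary, a static Faraday field moves the DE eigenstates along one meridian and introduces first-order nuclear dephasing as it does so. Modulating the same field places them anywhere on the Bloch sphere and sets their precession angle independently. The effect of a frozen nuclear field then decreases exponentially with the modulation period, and no waveform gives a faster than exponential decrease. The proofs of Eqs. (3) and (4) apply equally to any two-level system with a phase-controlled drive of bounded amplitude. They therefore also determine how the duration of broadband rotation pulses in magnetic resonance scales with their accuracy.

---

[1] E. Poem *et al.*, Nat. Phys. **6**, 993 (2010).

[2] I. Schwartz *et al.*, Phys. Rev. X **5**, 011009 (2015).

[3] I. Schwartz *et al.*, Science **354**, 434 (2016).

[4] D. Cogan *et al.*, Phys. Rev. X **8**, 041050 (2018).

[5] L. Gantz, E. R. Schmidgall, I. Schwartz, Y. Don, E. Waks, G. Bahir, and D. Gershoni, arXiv:1605.05748.

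[6] Z. Huang *et al.*, Phys. Rev. Applied **15**, 034065 (2021).

[7] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006).

[8] K. R. Brown, A. W. Harrow, and I. L. Chuang, Phys. Rev. A **70**, 052318 (2004).

[9] W. G. Alway and J. A. Jones, J. Magn. Reson. **189**, 114 (2007).

[10] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. A **89**, 022341 (2014); Phys. Rev. X **6**, 041067 (2016).

[11] G. T. Genov, D. Schraft, N. V. Vitanov, and T. Halfmann, Phys. Rev. Lett. **118**, 133202 (2017).

[12] L. Zhang and S. Zhang, arXiv:1910.00923.

[13] J. A. Jones, Phys. Lett. A **377**, 2860 (2013).

[14] K. Kobzar, S. Ehni, T. E. Skinner, S. J. Glaser, and B. Luy, J. Magn. Reson. **225**, 142 (2012).

[15] H. G. Tonchev and N. V. Vitanov, arXiv:2604.21594.

[16] H. G. Tonchev, P. Chernev, A. A. Rangelov, and N. V. Vitanov, arXiv:2612.18435.

[17] G. Ithier *et al.*, Phys. Rev. B **72**, 134519 (2005).

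[18] J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging **10**, 53 (1991).

[19] M. Alexis, G. Mnatsakanyan, and C. Thiele, Rev. Mat. Complut. **37**, 655 (2024). The splitting used for Eq. (8) is the Riemann–Hilbert factorization of nonlinear Fourier analysis.

[20] G. Yang, W. Li, and L.-X. Cen, arXiv:1608.00735.

[21] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Chap. 8.

[22] M. Garwood and Y. Ke, J. Magn. Reson. **94**, 511 (1991).

[23] T.-L. Hwang and A. J. Shaka, J. Magn. Reson. A **112**, 275 (1995).

[24] S. Odedra, M. J. Thrippleton, and S. Wimperis, J. Magn. Reson. **225**, 81 (2012).

[25] L. K. Grover, Phys. Rev. Lett. **95**, 150501 (2005).

[26] S. Wimperis, J. Magn. Reson. A **109**, 221 (1994).
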